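\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\mm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
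\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bxi}{\bm\xi}
\newcommand{\dt}{\Delta t}
\newcommand{\ins}{\mathrm{int}}
\newcommand{\ext}{\mathrm{ext}}

\title[Conservative PCP methods for RMHD]{Conservative Physical-Constraint-Preserving
Discontinuous Galerkin Methods for Relativistic MHD under a Light-Speed CFL Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct explicit discontinuous Galerkin (DG) schemes of arbitrary degree for
multidimensional relativistic magnetohydrodynamics (RMHD) on general meshes. They are fully
conservative and provably physical-constraint-preserving (PCP) under a CFL condition that
involves only the mesh, the quadrature weights and the speed of light. The PCP schemes of Wu and
Shu need a nonconservative source term and a solution-dependent time step that can be arbitrarily
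small. We remove both by embedding RMHD in a system of nine conservation laws, in which a
divergence-cleaning scalar also enters the momentum and the energy. This system has a convex
admissible set and a convex entropy, and its flux obeys a light-speed bound with no divergence
remainder. The schemes also satisfy a minimum entropy principle, and every admissible $L^1$
limit of them is a divergence-free weak solution of the original equations. Finally, we show that
the natural further strengthening is false: on general meshes, no local scheme that conserves the
eight physical variables can be both PCP and exactly divergence-free with a solution-independent
time step.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the design of high-order schemes for special relativistic
magnetohydrodynamics (RMHD) that cannot produce an unphysical state. Applications such as jets
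and gamma-ray bursts combine large Lorentz factors with pressures far below the magnetic energy.
In this regime a small discretization error is enough to make the pressure negative.

Take the speed of light to be one and let $d\in\{1,2,3\}$. Vectors of $\R^d$ are padded with
zeros to lie in $\R^3$, and we write $a_n=\mathbf a\cdot\bn$ and $\bF_n=\sum_i n_i\bF_i$. The
RMHD equations are
\begin{equation}\label{rmhd}
\bU_t+\nabla\cdot\bF(\bU)=\mathbf 0,\qquad \nabla\cdot\bB=0,
\end{equation}
where $\bU=(D,\mm,\bB,\cE)$ and
\begin{gather*}
D=\rho W,\qquad \mm=\rho HW^2\bv+\bE\times\bB,\qquad
\cE=\rho HW^2-p+\tfrac12(|\bE|^2+|\bB|^2),\\
\bF_n=\Big(Dv_n,\ \rho HW^2v_n\bv+\big(p+\tfrac12|\bE|^2+\tfrac12|\bB|^2\big)\bn
-E_n\bE-B_n\bB,\ \bn\times\bE,\ m_n\Big).
\end{gather*}
Here $\rho$ is the rest-mass density, $p$ the pressure, $\bv$ the velocity,
$W=(1-|\bv|^2)^{-1/2}$ the Lorentz factor, $\bB$ the magnetic field and $\bE=\bB\times\bv$ the
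electric field. As in \cite{WT18}, the specific enthalpy $H=H(p,\rho)$ is a $C^1$ function with
\begin{equation}\label{eos}
H\ge\sqrt{1+p^2/\rho^2}+p/\rho,\qquad H\,(1/\rho-H_p)<H_\rho<0,\qquad \lim_{p\to0^+}H=1 .
\end{equation}
This covers the ideal gas $H=1+\frac{\Gamma p}{(\Gamma-1)\rho}$ with $1<\Gamma\le2$. The
admissible set $\cG$ consists of the vectors $\bU$ that arise from a state with
\begin{equation}\label{phys}
\rho>0,\qquad p>0,\qquad |\bv|<1 .
\end{equation}
The internal energy $H-1-p/\rho$ is then positive by \eqref{eos}. A scheme is called
physical-constraint-preserving (PCP) if it maintains \eqref{phys}.

Without a magnetic field, the framework of Zhang and Shu \cite{ZS} gives conservative high-order
PCP schemes under a light-speed CFL condition \cite{QSY}. Minimum entropy principles
\cite{Wu21,CWX} and fully discrete entropy inequalities \cite{XW} are also known in that case.
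For RMHD, Wu and Tang \cite{WT17,WT18} described $\cG$ by linear inequalities, a technique since
developed into geometric quasilinearization \cite{GQL}. They found that in several dimensions the
PCP property of the standard conservative schemes depends on a discrete divergence-free
condition, which the usual scaling limiter does not respect.

Wu and Shu \cite{WS} obtained the first multidimensional high-order PCP schemes. They discretized
the symmetrizable form of RMHD \cite{WSent}, which contains a nonconservative source proportional
to $\nabla\cdot\bB$, with locally divergence-free elements. Their main theorem keeps the cell
averages in $\cG$ provided that
\begin{equation}\label{wscfl}
\dt\,\frac{|f|}{|K|}\,(1+\sigma)<\frac{\varpi_{f,q}}{\omega_{f,q}},\qquad
\sigma=\frac{|B_n^{\ins}-B_n^{\ext}|}{2\sqrt{\rho^{\ins}H^{\ins}}},
\end{equation}
at each quadrature node $q$ of each face $f$ of each cell $K$. (The weights are recalled in
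Section~\ref{sec:outline}.) They point out two drawbacks. Conservation is lost, so shocks may be
resolved incorrectly. Also, $\sigma$ depends on Runge--Kutta stages that are not known when $\dt$
is chosen. The central DG schemes of Ding and Wu \cite{DW} use the same source term and the same
estimate for it. For non-relativistic MHD, positivity has been combined with a global divergence
constraint \cite{PW,YCW} and, using the nonconservative source, with fully discrete entropy
stability \cite{CWY}. We know of no multidimensional high-order RMHD scheme that is both
conservative and provably PCP.

This paper removes both drawbacks. Its contributions are as follows.

1. We embed \eqref{rmhd} in a system of nine conservation laws. It is symmetrizable with a convex
entropy. For divergence-free data, its weak solutions are exactly those of \eqref{rmhd}
(Section~\ref{sec:pde}).

2. We prove that the ordinary Lax--Friedrichs DG scheme for this system is PCP under
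\eqref{wscfl} \emph{with $\sigma$ deleted} (Theorems~\ref{thm:main} and~\ref{thm:full}). The
scheme is explicit, local and conservative. The result holds for every degree, on general meshes,
for every equation of state \eqref{eos}, and with no divergence condition on the numerical
solution.

3. Under the same time step and a standard thermodynamic hypothesis, we prove a minimum entropy
principle and entropy inequalities for the cell averages. We also prove that admissible limits of
the schemes are weak solutions of \eqref{rmhd}, including the constraint
(Theorem~\ref{thm:lw}).

4. One would most like to have the PCP property, conservation and a fixed time step without a
ninth variable and with an exactly divergence-free field. We prove that on general meshes no
local scheme achieves this (Theorem~\ref{thm:nogo}).

The ninth variable is a cleaning scalar of the generalized Lagrange multiplier (GLM) type
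\cite{Munz,Dedner}, whose relativistic form is well established \cite{Kom,Penner}. Derigs et al.\
\cite{Derigs} added its square to the energy in non-relativistic MHD, but their entropy balance
still needs nonconservative terms. The energy law of the vacuum Maxwell--GLM system is studied in
\cite{DLPZ}, and Lemma~\ref{lem:field} below is a dominant-energy inequality of a kind known for
Clifford-algebra energy tensors \cite{PP}. What appears to be new is the coupling to an ideal
fluid through a modified \emph{momentum}, and its consequences for admissibility. The paper is
theoretical and reports no computations.

\section{A conservative extension at the PDE level}\label{sec:pde}

Introduce a scalar $\psi$ and consider
\begin{equation}\label{ext}
\bV_t+\nabla\cdot\bG(\bV)=\mathbf 0,
\end{equation}
where
\begin{align}
\bV&=\big(D,\ \mm-\psi\bB,\ \bB,\ \cE+\tfrac12\psi^2,\ \psi\big),\label{V}\\
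\bG_n&=\big(\bF_n(\bU),\,0\big)+\big(0,\ -\psi\,\bn\times\bE-\tfrac12\psi^2\bn,\ \psi\bn,\
\psi B_n,\ B_n\big).\label{G}
\end{align}
The equations for $\bB$ and $\psi$ are the usual cleaning equations,
\begin{equation}\label{glm}
\bB_t+\nabla\times\bE+\nabla\psi=\mathbf 0,\qquad \psi_t+\nabla\cdot\bB=0 .
\end{equation}
The other new terms have a simple origin. Let $g^{\mu\nu}=\operatorname{diag}(-1,1,1,1)$, and let
$M^{\mu\nu}$ be the dual Faraday tensor with $M^{0j}=B_j$. Then \eqref{glm} reads
$\partial_\mu(M^{\mu\nu}+\psi g^{\mu\nu})=0$, so the gradient of $\psi$ acts as a magnetic
current. The force on this current spoils the entropy balance of the fluid, but it is an exact
divergence:
\[
M^{\mu\nu}\partial_\mu\psi=\partial_\mu\big(\psi M^{\mu\nu}+\tfrac12\psi^2g^{\mu\nu}\big).
\]
System \eqref{ext} results from subtracting the tensor in parentheses from the stress--energy
tensor.

Write a vector of $\R^9$ as $\bV=(D,\widetilde\mm,\bB,\widetilde\cE,\psi)$. Its physical part and
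the extended admissible set are
\begin{equation}\label{A}
\bU(\bV)=\big(D,\ \widetilde\mm+\psi\bB,\ \bB,\ \widetilde\cE-\tfrac12\psi^2\big),\qquad
\cA=\{\bV\in\R^9:\bU(\bV)\in\cG\}.
\end{equation}
Thus $\bV\in\cA$ means precisely that the physical variables satisfy \eqref{phys}, and they are
recovered from $\bU(\bV)$ by any existing RMHD solver. The map from $(\rho,p,\bv,\bB,\psi)$ to
$\bV$ is continuous and injective (Lemma~\ref{lem:wt}). By invariance of domain, $\cA$ is open and
$\bG$ is continuous on it. Since $p\le\rho H/2$ by \eqref{eos}, we have
$\rho HW^2+|\bE|^2+|\bB|^2+\psi^2\le2\widetilde\cE$, and therefore
\begin{equation}\label{growth}
|\bG(\bV)|\le C(1+|\bV|)\qquad\text{on }\cA .
\end{equation}

Except in Section~\ref{sec:nogo}, $\Omega$ is a periodic box. The extension introduces no
spurious solutions, even in the presence of shocks.

\begin{proposition}\label{prop:weak}
Let $\bU^0\in L^1(\Omega)$ with $\nabla\cdot\bB^0=0$. An $\cA$-valued function
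$\bV\in L^1(\Omega\times(0,T))$ is a weak solution of \eqref{ext} with data $(\bU^0,0)$ if and
only if $\bV=(\bU,0)$, where $\bU$ is a weak solution of \eqref{rmhd} with data $\bU^0$.
\end{proposition}

For statements about entropy, and only for those, we make the following assumption.
\begin{itemize}
\item[(T)] There is a specific entropy $s$ such that $(p,\rho)\mapsto(p,s)$ is a smooth
diffeomorphism onto $(0,\infty)\times I$ for an interval $I$, and $H=\cH(p,s)$ is smooth with
$\cH_p=1/\rho$, $\cH_s>0$ and $\cH_{ss}>0$.
\end{itemize}
For the ideal gas, $s=\log(p\rho^{-\Gamma})$ satisfies (T), because
$\cH=1+\frac{\Gamma}{\Gamma-1}e^{s/\Gamma}p^{1-1/\Gamma}$. So does $\Phi(s)$ for every smooth
$\Phi$ with $\Phi'>0$ and $\Phi'>\Gamma\Phi''$. The schemes' cell-average update does not depend
on this choice, so its entropy inequality will hold for this whole family at once.

\begin{proposition}\label{prop:sym}
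Assume {\rm(T)}. Then $(\eta,\eta\bv)$ with $\eta=-Ds$ is an entropy pair for \eqref{ext}, and
the Hessian $\eta''(\bV)$ is positive definite on $\cA$. In particular, \eqref{ext} is
symmetrizable hyperbolic. Its characteristic speeds lie in $[-1,1]$.
\end{proposition}

Both propositions are proved in Appendix~\ref{app}.

\section{Tools for the numerical analysis}

\subsection{Admissible states of RMHD}
We use one earlier result, proved in \cite{WT17} for the ideal gas and in \cite{WT18} under
\eqref{eos}.

\begin{lemma}[Wu and Tang]\label{lem:wt}
Each $\bU\in\cG$ arises from exactly one state satisfying \eqref{phys}. A vector $\bU\in\R^8$
belongs to $\cG$ if and only if $D>0$ and
\begin{equation}\label{gql8}
\cE-\bw\cdot\mm-\sqrt{1-|\bw|^2}\,D-\bb_0\cdot\bB+\tfrac12\bb_0\cdot\bB^*>0
\end{equation}
for all $\bw,\bB^*\in\R^3$ with $|\bw|<1$, where $\bb_0=(1-|\bw|^2)\bB^*+(\bw\cdot\bB^*)\bw$.
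\end{lemma}

The same papers give an explicit algebraic test for $\bU\in\cG$. By \eqref{A}, it is also a test
for $\bV\in\cA$.

\subsection{Key estimates}
Fix auxiliary parameters $\bw,\bB^*\in\R^3$ with $|\bw|<1$, and $\psi^*,\Lambda\in\R$, $p^*\ge0$.
Put
\[
W^*=(1-|\bw|^2)^{-1/2},\qquad \bE^*=\bB^*\times\bw,\qquad
\bZ=(\bE,\bB,\psi),\qquad \bZ^*=(\bE^*,\bB^*,\psi^*).
\]
Throughout, $\bn$ is a unit vector. Define the fluid quantities
\begin{align*}
P&=\rho HW^2(1-\bv\cdot\bw)-\Lambda D/W^*-(p-p^*),\\
P_n&=v_n\big(\rho HW^2(1-\bv\cdot\bw)-\Lambda D/W^*\big)-(p-p^*)w_n,
\end{align*}
and the following quadratic forms on $\R^7$:
\begin{align*}
Q(\bZ)&=\tfrac12|\bZ|^2-\bw\cdot(\bE\times\bB-\psi\bB),\\
Q_n(\bZ)&=\bn\cdot(\bE\times\bB+\psi\bB)
-\bw\cdot\Big(\tfrac12(|\bE|^2+|\bB|^2-\psi^2)\bn-E_n\bE-B_n\bB-\psi\,\bn\times\bE\Big).
\end{align*}
The analysis rests on the pair
\begin{equation}\label{pi}
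\pi=P+Q(\bZ-\bZ^*),\qquad \pi_n=P_n+Q_n(\bZ-\bZ^*).
\end{equation}
We first show that $\pi$ is affine in the state and that $\pi_n$ is the same affine function of
the flux, up to a constant.

\begin{lemma}\label{lem:affine}
Let $\bb=\bb_0+\psi^*\bw$, $\chi=\psi^*+\bw\cdot\bB^*$ and
$\bxi=(-\Lambda/W^*,-\bw,-\bb,1,-\chi)$. For $\bV\in\cA$,
\[
\pi=\bV\cdot\bxi+c,\qquad \pi_n=\bG_n(\bV)\cdot\bxi+c_n,
\]
where $c=p^*+Q(\bZ^*)$ and $c_n=p^*w_n+Q_n(\bZ^*)$. These constants do not depend on $\bV$, and
$c_n$ is linear in $\bn$.
\end{lemma}

\begin{proof}
Note that $\bb=\bB^*-\bw\times\bE^*+\psi^*\bw$ and $\bw\cdot\bE^*=0$. Also,
$\bn\times\bE^*=w_n\bB^*-B_n^*\bw$ and $(\bw\times\bE^*)\times\bn=w_n\bE^*-E_n^*\bw$. Hence at
$\bZ^*$,
\[
\partial_{\bE}Q=\bE^*-\bB^*\times\bw=\mathbf0,\qquad \partial_{\bB}Q=\bb,\qquad
\partial_\psi Q=\chi,
\]
and
\begin{align*}
\partial_{\bE}Q_n&=\bB^*\times\bn-w_n\bE^*+E_n^*\bw+\psi^*\bw\times\bn=\bb\times\bn,\\
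\partial_{\bB}Q_n&=\bn\times\bE^*+\psi^*\bn-w_n\bB^*+B_n^*\bw+(\bw\cdot\bB^*)\bn=\chi\bn,\\
\partial_\psi Q_n&=B_n^*+\psi^*w_n+\bw\cdot(\bn\times\bE^*)=\bb\cdot\bn .
\end{align*}
Expanding the quadratic forms gives
\begin{align*}
Q(\bZ-\bZ^*)&=Q(\bZ)-\bb\cdot\bB-\chi\psi+Q(\bZ^*),\\
Q_n(\bZ-\bZ^*)&=Q_n(\bZ)-\bb\cdot(\bn\times\bE+\psi\bn)-\chi B_n+Q_n(\bZ^*).
\end{align*}
On the other hand, \eqref{V} and \eqref{G} give
\begin{align*}
\bV\cdot\bxi&=P-p^*+Q(\bZ)-\bb\cdot\bB-\chi\psi,\\
\bG_n\cdot\bxi&=P_n-p^*w_n+Q_n(\bZ)-\bb\cdot(\bn\times\bE+\psi\bn)-\chi B_n .
\end{align*}
Comparing the two displays proves the lemma.
\end{proof}

\begin{lemma}\label{lem:field}
For every $\bZ\in\R^7$ we have $|Q_n(\bZ)|\le Q(\bZ)$ and
$Q(\bZ)\ge\frac12(1-|\bw|)|\bZ|^2$.
\end{lemma}

\begin{proof}
After a rotation we may take $\bn=\be_1$. Set
\[
a_1=B_1+\psi,\qquad a_2=E_1,\qquad a_3=E_2+B_3,\qquad a_4=E_3-B_2 .
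\]
Collecting terms gives $Q+Q_n=z_0-\bw\cdot\mathbf z$, where
\[
z_0=\tfrac12(a_1^2+a_2^2+a_3^2+a_4^2),\qquad
\mathbf z=\Big(\tfrac12(a_3^2+a_4^2-a_1^2-a_2^2),\ a_1a_4-a_2a_3,\ -a_1a_3-a_2a_4\Big).
\]
Since $z_2^2+z_3^2=(a_1^2+a_2^2)(a_3^2+a_4^2)$, we have $|\mathbf z|=z_0$. Thus $Q+Q_n\ge0$
whenever $|\bw|\le1$, and replacing $\bn$ by $-\bn$ gives $|Q_n|\le Q$. Finally, $Q$ is affine in
$\bw$, equals $\frac12|\bZ|^2$ at $\bw=\mathbf0$, and is nonnegative for $|\bw|=1$. This gives
the lower bound.
\end{proof}

\begin{lemma}\label{lem:fluid}
Let $\bV\in\cA$ and suppose that $N:=H^2-2H(p-p^*)/\rho\ge0$. Let $\bu_\perp$ and $\bu_\perp^*$
be the parts of $W\bv$ and $W^*\bw$ orthogonal to $\bn$, and let
$r=W^*(1+w_n)/(W(1+v_n))$. Then
\begin{equation}\label{sos}
P+P_n=\frac{D(1+v_n)}{W^*}\left[\big(\sqrt N-\Lambda\big)+\frac{(r\sqrt N-H)^2}{2Hr}
+\frac{H}{2r}\,\big|r\bu_\perp-\bu_\perp^*\big|^2\right].
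\end{equation}
\end{lemma}

\begin{proof}
With $\gamma=WW^*(1-\bv\cdot\bw)$, the definitions give
\[
P+P_n=\frac{D(1+v_n)}{W^*}\big[H\gamma-\Lambda-r(p-p^*)/\rho\big].
\]
Put $u_\pm=W(1\pm v_n)$, so that $u_+u_-=1+|\bu_\perp|^2$, and define $u_\pm^*$ in the same way.
Then $r=u_+^*/u_+$ and
\[
\gamma=\tfrac12(u_+u_-^*+u_-u_+^*)-\bu_\perp\cdot\bu_\perp^*
=\tfrac12\big(r+r^{-1}\big)+\tfrac1{2r}|r\bu_\perp-\bu_\perp^*|^2 .
\]
It remains to note that
\[
\frac H2\Big(r+\frac1r\Big)-\frac{r(p-p^*)}{\rho}=\frac{Nr}{2H}+\frac H{2r}
=\sqrt N+\frac{(r\sqrt N-H)^2}{2Hr}.\qedhere
\]
\end{proof}

The next lemma replaces the separate flux and source estimates of \cite{WS}. The flux estimate
there leaves the state-dependent remainder $B_n(\bw\cdot\bB^*)$, which is what ties the PCP
property to the divergence of $\bB$. Here that term is part of $\chi B_n$ and so belongs to the
flux of $\psi$.

\begin{lemma}\label{lem:key}
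Let $\bV\in\cA$.
\begin{enumerate}
\item[(a)] If $p^*=0$ and $\Lambda=1$, then $|\pi_n|<\pi$.
\item[(b)] If {\rm(T)} holds, $p^*>0$ and $\Lambda\le\cH(p^*,s)$, where $s$ is the entropy of
$\bV$, then $|\pi_n|\le\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{lem:field} and~\ref{lem:fluid} with $\pm\bn$. It then suffices to prove that
$N>1$ in case (a) and that $N\ge\cH(p^*,s)^2$ in case (b).

(a) Let $\theta=p/\rho$. By \eqref{eos}, $N=(H-\theta)^2-\theta^2\ge1$ for all $p,\rho>0$. At a
point of equality the gradient of $N$ would vanish, that is,
\[
(H-\theta)H_p=H/\rho,\qquad (H-\theta)H_\rho=-H\theta/\rho .
\]
These imply $H(1/\rho-H_p)=H_\rho$, which contradicts \eqref{eos}.

(b) Let $\rho'=\partial\rho/\partial p$ at fixed $s$. Then $H_p+H_\rho\rho'=1/\rho$, so
\eqref{eos} gives $H\rho'>1$. Therefore
\begin{equation}\label{concave}
\partial_p(\cH^2)=2H/\rho,\qquad \partial_p^2(\cH^2)=2(1-H\rho')/\rho^2<0 .
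\end{equation}
The concave function $\cH(\cdot,s)^2$ lies below its tangent at $p$, and the value of that
tangent at $p^*$ is $N$.
\end{proof}

\subsection{Admissible states of the extension}
For $s_0\in I$ let $\cA_{s_0}=\{\bV\in\cA:s\ge s_0\}$. We also set $\cA_{-\infty}=\cA$, which
does not require (T).

\begin{lemma}\label{lem:sets}
\begin{enumerate}
\item[(a)] A vector $\bV\in\R^9$ lies in $\cA$ if and only if $D>0$ and $\bV\cdot\bxi+c>0$ for
all $(\bw,\bB^*,\psi^*)$, with $p^*=0$ and $\Lambda=1$.
\item[(b)] Assume {\rm(T)}. A vector $\bV\in\cA$ lies in $\cA_{s_0}$ if and only if
$\bV\cdot\bxi+c\ge0$ for all $(\bw,\bB^*,\psi^*)$ and $p^*>0$, with $\Lambda=\cH(p^*,s_0)$.
\end{enumerate}
In particular, $\cA$ and $\cA_{s_0}$ are convex and contain the mean of any integrable function
with values in them.
\end{lemma}

\begin{proof}
Necessity follows from Lemmas~\ref{lem:affine} and~\ref{lem:key}, using $\cH_s>0$ in (b).

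For sufficiency in (a), choose $\psi^*=\psi$. By Euler's identity,
\[
c=\tfrac12(\bb\cdot\bB^*+\chi\psi)=\tfrac12\bb_0\cdot\bB^*+\psi\,\bw\cdot\bB^*+\tfrac12\psi^2 .
\]
Substitution shows that $\bV\cdot\bxi+c$ equals the left side of \eqref{gql8} evaluated at
$\bU(\bV)$. Hence $\bU(\bV)\in\cG$.

For sufficiency in (b), choose $(\bw,\bB^*,\psi^*,p^*)=(\bv,\bB,\psi,p)$. Then
$0\le\pi=\rho\big(\cH(p,s)-\cH(p,s_0)\big)$, so $s\ge s_0$.
\end{proof}

The same pair also describes the relative entropy.

\begin{lemma}\label{lem:rel}
Assume {\rm(T)} and fix $\bV^*\in\cA$. There are $\bm\zeta\in\R^9$ and constants $c',c_n'$, with
$c_n'$ linear in $\bn$, such that
\[
R=\eta-\bm\zeta\cdot\bV+c',\qquad R_n=\eta v_n-\bm\zeta\cdot\bG_n(\bV)+c_n'
\]
satisfy $|R_n|\le R$ on $\cA$ and $R(\bV^*)=0$.
\end{lemma}

\begin{proof}
Let $(p^*,s^*,\bw,\bB^*,\psi^*)$ be the primitive variables of $\bV^*$, and let
$\Theta=\cH_s(p^*,s^*)$. In \eqref{pi} take the state-dependent value
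\[
\Lambda=\cH(p^*,s^*)+\Theta(s-s^*),
\]
and set $(R,R_n)=(W^*/\Theta)(\pi,\pi_n)$. The part $\Theta s$ of $\Lambda$ contributes
$(\eta,\eta v_n)$ and the rest of $\Lambda$ is constant, so Lemma~\ref{lem:affine} gives the
stated form. Since $\cH_{ss}>0$, we have $\Lambda\le\cH(p^*,s)$, and Lemma~\ref{lem:key}(b)
applies. At $\bV^*$ we have $P=0$ and $\bZ=\bZ^*$.
\end{proof}

\section{Conservative PCP DG schemes}

\subsection{Outline of the schemes}\label{sec:outline}
Partition $\Omega$ into polytopal cells $K$, with flat faces $f$ each shared by two cells. On
each face fix a quadrature with nodes $\bx_{f,q}$ and positive weights $\omega_{f,q}$ summing to
one. In each cell fix a volume quadrature with nodes $\breve\bx_j$ and weights $\breve\omega_j$.

For $k\ge1$ we assume, as in \cite{ZS,WS}, a decomposition of the cell average
\begin{equation}\label{cad}
\frac1{|K|}\int_Ku\,d\bx=\langle u\rangle_K:=\sum_{f,q}\varpi_{f,q}\,u(\bx_{f,q})
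+\sum_j\widetilde\varpi_j\,u(\widetilde\bx_j),\qquad u\in\mathbb P^k(K),
\end{equation}
with positive weights and $\widetilde\bx_j\in K$. Such formulas are constructed in \cite{ZS} for
rectangles and in \cite{ZXS} for triangles. We use the notation $\langle u\rangle_K$ for
nonpolynomial $u$ as well. For $k=0$ it denotes the constant value of $u$ on $K$. Let
$\mathbb S_K$ be the set of all the nodes above that belong to $K$. The admissible time step is
\begin{equation}\label{tau}
\tau_h=\min_{K,f,q}\frac{\varpi_{f,q}\,|K|}{\omega_{f,q}\,|f|}\quad(k\ge1),\qquad
\tau_h=\min_K\frac{2|K|}{|\partial K|}\quad(k=0).
\end{equation}

Let $\mathbb W_h^k$ be the space of $\R^9$-valued piecewise polynomials of degree at most $k$.
All results below also hold for its subspace with $\nabla\cdot\bB=0$ in each cell. Write
$\overline\bV_K$ for the cell average and define
\begin{align*}
\overline{\mathbb A}_h(s_0)&=\{\bV_h\in\mathbb W_h^k:\ \overline\bV_K\in\cA_{s_0}
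\text{ for all }K\},\\
\mathbb A_h(s_0)&=\{\bV_h\in\mathbb W_h^k:\ \bV_h|_K(\bx)\in\cA_{s_0}
\text{ for all $K$ and }\bx\in\mathbb S_K\}.
\end{align*}
The schemes combine a spatial operator $\bL_h$, a limiter
$\Pi_h:\overline{\mathbb A}_h(s_0)\to\mathbb A_h(s_0)$, and a strong-stability-preserving
Runge--Kutta method \cite{GST} of order at least one. Starting from $\bV_h^{(0)}=\bV_h^n$, they
compute
\begin{equation}\label{rk}
\bV_h^{(i)}=\Pi_h\sum_{\ell<i}\alpha_{i\ell}\Big(\bV_h^{(\ell)}
+\beta_{i\ell}\,\dt\,\bL_h(\bV_h^{(\ell)})\Big),\quad 1\le i\le M,\qquad
\bV_h^{n+1}=\bV_h^{(M)},
\end{equation}
where $\alpha_{i\ell},\beta_{i\ell}\ge0$ and $\sum_\ell\alpha_{i\ell}=1$. The initial value
$\bV_h^0$ is $\Pi_h$ applied to the $L^2$ projection of $(\bU^0,0)$.

\subsection{The spatial operator and the main theorem}
Let $\bn$ be the outward unit normal of $K$ on $f$. Let $\bV^{\ins}$ and $\bV^{\ext}$ be the
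interior and exterior traces at $\bx_{f,q}$. We take for $\bL_h$ the standard DG operator,
defined by
\[
\int_K\bL_h(\bV_h)\cdot\bm\varphi\,d\bx
=|K|\sum_j\breve\omega_j\big(\bG(\bV_h):\nabla\bm\varphi\big)(\breve\bx_j)
-\sum_{f,q}|f|\,\omega_{f,q}\,\widehat\bG_{f,q}\cdot\bm\varphi^{\ins}(\bx_{f,q})
\]
for all $\bm\varphi\in\mathbb W_h^k$, with the Lax--Friedrichs flux
\[
\widehat\bG_{f,q}=\tfrac12\big(\bG_n(\bV^{\ins})+\bG_n(\bV^{\ext})\big)
-\tfrac12\big(\bV^{\ext}-\bV^{\ins}\big).
\]
There is no source term. The cell average of $\bV_h+\dt\,\bL_h(\bV_h)$ is
\begin{equation}\label{avg}
\overline\bV_K^{\dt}=\overline\bV_K-\frac{\dt}{|K|}\sum_{f,q}|f|\,\omega_{f,q}\,
\widehat\bG_{f,q}.
\end{equation}
For any pair $(u,u_n)$ of scalar functions of the state, with $u_n$ linear in $\bn$, define the
analogous flux
\[
\widehat u_{f,q}=\tfrac12(u+u_n)(\bV^{\ins})-\tfrac12(u-u_n)(\bV^{\ext}).
\]

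\begin{theorem}\label{thm:main}
Assume \eqref{eos}. Let $\bV_h\in\mathbb A_h(-\infty)$ and $0<\dt\le\tau_h$. Then for every cell
$K$:
\begin{enumerate}
\item[(i)] $\overline\bV_K^{\dt}\in\cA$.
\end{enumerate}
If {\rm(T)} holds, then also:
\begin{enumerate}
\item[(ii)] $s(\overline\bV_K^{\dt})\ge s_K$, where $s_K$ is the least value of $s$ among the
states $\bV_h|_K(\bx)$, $\bx\in\mathbb S_K$, and the exterior traces $\bV^{\ext}$;
\item[(iii)] with $\widehat\eta_{f,q}$ formed from the pair $(\eta,\eta v_n)$,
\[
\eta(\overline\bV_K^{\dt})\le\langle\eta(\bV_h)\rangle_K
-\frac{\dt}{|K|}\sum_{f,q}|f|\,\omega_{f,q}\,\widehat\eta_{f,q}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\lambda_{f,q}=\dt\,|f|\,\omega_{f,q}/|K|$ and consider the linear functional
\[
\cM[u,u_n]=\langle u(\bV_h)\rangle_K-\sum_{f,q}\lambda_{f,q}\,\widehat u_{f,q}.
\]
The divergence theorem gives $\sum_{f,q}\lambda_{f,q}\bn=\mathbf0$. Together with \eqref{cad} and
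\eqref{avg}, this yields
\begin{equation}\label{Maff}
\cM[\bV\cdot\bxi+c,\ \bG_n\cdot\bxi+c_n]=\overline\bV_K^{\dt}\cdot\bxi+c
\end{equation}
for any constants $\bxi,c,c_n$ with $c_n$ linear in $\bn$.

Suppose next that $|u_n|\le u$ at all the states that occur in $\cM$. We claim that
\begin{equation}\label{Mpos}
\cM[u,u_n]\ge\frac12\sum_{f,q}\lambda_{f,q}\,(u-u_n)(\bV^{\ext})\ge0 .
\end{equation}
The difference between the first two members is
\[
\langle u(\bV_h)\rangle_K-\frac12\sum_{f,q}\lambda_{f,q}\,(u+u_n)(\bV^{\ins}).
\]
For $k\ge1$, we have $u+u_n\le2u$ and $u\ge0$. So this difference is at least
$\sum_{f,q}(\varpi_{f,q}-\lambda_{f,q})\,u(\bV^{\ins})$, which is nonnegative by \eqref{tau}. For
$k=0$, the terms $u_n(\overline\bV_K)$ sum to zero. The difference then equals
$\big(1-\dt|\partial K|/(2|K|)\big)u(\overline\bV_K)\ge0$. This proves \eqref{Mpos}.

(i) Apply \eqref{Maff} and \eqref{Mpos} to $(D,Dv_n)$, and to $(\pi,\pi_n)$ with $p^*=0$ and
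$\Lambda=1$. In both cases $|u_n|<u$, by $|\bv|<1$ and by Lemma~\ref{lem:key}(a). The last
inequality in \eqref{Mpos} is therefore strict. Hence $\overline D_K^{\dt}>0$ and
$\overline\bV_K^{\dt}\cdot\bxi+c>0$ for all $(\bw,\bB^*,\psi^*)$. Lemma~\ref{lem:sets}(a) gives
$\overline\bV_K^{\dt}\in\cA$.

(ii) Take $p^*>0$ and $\Lambda=\cH(p^*,s_K)$. Lemma~\ref{lem:key}(b) applies to every state in
$\cM$, so $\overline\bV_K^{\dt}\cdot\bxi+c\ge0$. Now use (i) and Lemma~\ref{lem:sets}(b).

(iii) By (i) we may take $\bV^*=\overline\bV_K^{\dt}$ in Lemma~\ref{lem:rel}. Then \eqref{Mpos},
\eqref{Maff} and $R(\bV^*)=0$ give
\[
0\le\cM[R,R_n]=\cM[\eta,\eta v_n]-\bm\zeta\cdot\bV^*+c'=\cM[\eta,\eta v_n]-\eta(\bV^*).\qedhere
\]
\end{proof}

\begin{remark}
Only the update \eqref{avg} was used. The theorem therefore covers finite volume schemes too, as
well as any boundary condition that supplies admissible exterior traces. For $k=0$, part (iii) is
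a fully discrete cell entropy inequality. For $k\ge1$ it is a weak entropy inequality in the
sense of \cite{CWY}, where relative entropy is used for the same purpose in non-relativistic MHD.
\end{remark}

\begin{remark}
For $k=0$, the bound $\tau_h$ is twice the step allowed by \cite{WS} in its most favorable case,
and it is optimal for this scheme on every mesh. Indeed, as the densities of the neighbors of $K$
tend to zero, $\overline D_K^{\dt}$ tends to
$\big(1-\dt|\partial K|/(2|K|)\big)\overline D_K$.
\end{remark}

\subsection{The limiter}
Since $\cA_{s_0}$ is convex, the scaling limiter of \cite{ZS} applies. For
$\bV_h\in\overline{\mathbb A}_h(s_0)$ set
\[
\Pi_h\bV_h|_K=\overline\bV_K+\theta_K\big(\bV_h|_K-\overline\bV_K\big).
\]
The values $\theta_K\in[0,1]$ that place all the nodal states on $\mathbb S_K$ in $\cA_{s_0}$
form an interval containing $0$. Take $\theta_K=1$ if it lies in this interval. Otherwise take
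the feasible endpoint after any finite number of bisection steps. Then $\Pi_h$ maps
$\overline{\mathbb A}_h(s_0)$ into $\mathbb A_h(s_0)$. It preserves cell averages and the locally
divergence-free property.

A smooth solution $\bU$ of \eqref{rmhd} gives the exact solution $(\bU,0)$ of \eqref{ext}, so the
extension causes no modeling error. If this solution stays in a compact subset of the interior of
$\cA_{s_0}$, the limiter is inactive whenever the nodal errors are small enough. The scheme is
then the standard degree-$k$ Runge--Kutta DG method for \eqref{ext}. It is in this usual sense
that we call it high-order.

\subsection{The fully discrete schemes}

\begin{theorem}\label{thm:full}
Let $s_0=-\infty$, or assume {\rm(T)} and let $s_0\in I$. Let $\bU^0\in L^2(\Omega)$ satisfy
$(\bU^0,0)\in\cA_{s_0}$ almost everywhere, and let
\[
\dt\,\max_{i,\ell}\beta_{i\ell}\le\tau_h .
\]
Then \eqref{rk} is well defined for all $n$, and every stage lies in $\mathbb A_h(s_0)$. The
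scheme is locally conservative in all nine variables, and
\begin{equation}\label{stab}
\sum_K|K|\Big(\overline D_K^n+\big|\overline{\widetilde\mm}{}_K^n\big|+|\overline\bB{}_K^n|^2
+(\overline\psi{}_K^n)^2\Big)\le4\int_\Omega\cE^0\,d\bx\qquad\text{for all }n .
\end{equation}
\end{theorem}

\begin{proof}
The projection preserves cell averages, so $\bV_h^0\in\mathbb A_h(s_0)$ by Lemma~\ref{lem:sets}.
Suppose that the stages $\ell<i$ lie in $\mathbb A_h(s_0)$. Each term in parentheses in
\eqref{rk} then lies in $\overline{\mathbb A}_h(s_0)$. This follows from Theorem~\ref{thm:main}
if $\beta_{i\ell}>0$, and from \eqref{cad} and convexity if $\beta_{i\ell}=0$. Their convex
combination lies in the same set, and $\Pi_h$ maps it into $\mathbb A_h(s_0)$. Induction on $i$
and $n$ proves the first claim.

Since $\Pi_h$ preserves averages,
\begin{equation}\label{fluxform}
|K|\big(\overline\bV_K^{n+1}-\overline\bV_K^n\big)=-\dt\sum_{\ell<M}\mu_\ell\sum_{f,q}|f|\,
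\omega_{f,q}\,\widehat\bG_{f,q}^{\,n,\ell},
\end{equation}
where the $\mu_\ell$ are the Runge--Kutta weights and $\sum_\ell\mu_\ell=1$. The flux changes
sign when a face is viewed from its other side, which is local conservation. In particular, the
integral of $\widetilde\cE$ keeps its initial value $\int_\Omega\cE^0$.

Finally, Lemma~\ref{lem:sets}(a) with $\bZ^*=\mathbf0$ gives $D\le\widetilde\cE$ and
$|\widetilde\mm|\le\widetilde\cE$ on $\cA$. We also have $|\bB|^2+\psi^2\le2\widetilde\cE$ there.
Applying these bounds to the cell averages proves \eqref{stab}.
\end{proof}

Conservation yields a theorem of Lax--Wendroff type \cite{LW}. Consider meshes with cell
diameters $h_K\le h\to0$ and constant steps $\dt\to0$ that satisfy Theorem~\ref{thm:full}. Assume
that, with a uniform constant $C$,
\[
h_K|\partial K|\le C|K|,\qquad
\|u\|_{L^\infty(K)}\le C|K|^{-1}\|u\|_{L^1(K)}\quad(u\in\mathbb P^k),
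\]
that each cell has at most $C$ faces, and that neighboring volumes differ by a factor of at most
$C$. Conforming shape-regular simplicial or Cartesian meshes have these properties. Extend each
stage $\bV_h^{(\ell)}$, $\ell<M$, as a constant in time on $[t_n,t_{n+1})$.

\begin{theorem}\label{thm:lw}
Let $\nabla\cdot\bB^0=0$. Suppose that all these stages converge in $L^1(\Omega\times(0,T))$ to
one function $\bV$ with values in $\cA$ almost everywhere. Then $\bV=(\bU,0)$, where $\bU$ is a
weak solution of \eqref{rmhd} with data $\bU^0$. In particular, $\nabla\cdot\bB=0$.
\end{theorem}

\begin{proof}
For $(\bx,t)\in K\times[t_n,t_{n+1})$, let $\delta_h(\bx,t)$ be the largest distance from
$\bV(\bx,t)$ to the traces $\bV^{\ins},\bV^{\ext}$ on $\partial K$ at all stages of step $n$. Let
$\epsilon_h(\bx,t)$ be the largest value of
$|\widehat\bG_{f,q}^{\,n,\ell}-\bG_n(\bV(\bx,t))|$ over the same nodes and stages.

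Let $\bV'$ be continuous on $\Omega\times[0,T]$. Apply the $L^\infty$--$L^1$ inequality to
$\bV_h^{(\ell)}-\bV'(\bx_K,t)$, with $\bx_K\in K$ fixed, on $K$ and on its neighbors. Integration
gives
\[
\|\delta_h\|_{L^1}\le C\sum_\ell\|\bV_h^{(\ell)}-\bV'\|_{L^1}+\|\bV'-\bV\|_{L^1}+o(1).
\]
Since $\bV'$ can be taken arbitrarily close to $\bV$, we get $\delta_h\to0$ in $L^1$. By the
continuity of $\bG$, $\epsilon_h\to0$ in measure. By \eqref{growth},
$\epsilon_h\le C(1+|\bV|+\delta_h)$, so $\epsilon_h\to0$ in $L^1$ by Vitali's theorem.

Let $\varphi\in C_c^\infty(\Omega\times[0,T))$, and let $\varphi_K^n$ and $\varphi_f^n$ be its
means over $K$ and $f$ at time $t_n$. Multiply \eqref{fluxform} by $\varphi_K^n$ and sum over $K$
and $n$. After summation by parts, the left side tends to
$-\iint\bV\varphi_t-\int(\bU^0,0)\,\varphi(\cdot,0)$. By the antisymmetry of the flux, the right
side equals
\[
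\dt\sum_{n,\ell,K}\mu_\ell\sum_{f,q}|f|\,\omega_{f,q}\,\widehat\bG_{f,q}^{\,n,\ell}\,
(\varphi_f^n-\varphi_K^n).
\]
Replace $\widehat\bG_{f,q}^{\,n,\ell}$ by the mean of $\bG_n(\bV)$ over $K\times(t_n,t_{n+1})$.
The error is $O(\|\epsilon_h\|_{L^1})$, because $|\varphi_f^n-\varphi_K^n|\le Ch_K$ and
$h_K|\partial K|\le C|K|$. Since
$\sum_f|f|(\varphi_f^n-\varphi_K^n)\bn=\int_K\nabla\varphi(\cdot,t_n)$, the resulting sum tends to
$\iint\bG(\bV)\cdot\nabla\varphi$. Thus $\bV$ is a weak solution of \eqref{ext}, and
Proposition~\ref{prop:weak} completes the proof.
\end{proof}

\subsection{Cartesian meshes}
Use the decomposition of \cite{ZS}, built from Gauss rules and the $L$-point Gauss--Lobatto rule
with $2L-3\ge k\ge1$. On a face normal to $\be_i$ it gives
\[
\varpi_{f,q}=\frac{\omega_{f,q}}{L(L-1)}\cdot\frac{\Delta x_i^{-1}}{\sum_j\Delta x_j^{-1}} .
\]
For the usual three-stage third-order Runge--Kutta method, $\max\beta_{i\ell}=1$. The hypothesis
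on $\dt$ in Theorem~\ref{thm:full} then becomes
\[
\dt\sum_{j=1}^d\frac1{\Delta x_j}\le\frac1{L(L-1)},
\]
and the right side is $1/6$ for $k=2$ or $3$. This step can be fixed once for the whole
computation.

\section{Obstructions for schemes in eight variables}\label{sec:nogo}

We now show that some change of the kind made above cannot be avoided. Taking $\bw\to\be_1$ and
$\bB^*=B_1\be_1$ in \eqref{gql8} gives the first of the following inequalities. The second is
clear from the definition of $\cE$.
\begin{equation}\label{nec}
\cE-m_1\ge\tfrac12B_1^2,\qquad \cE\ge\tfrac12|\bB|^2\qquad\text{on }\cG .
\end{equation}

\begin{remark}
The term $\sigma$ cannot be deleted from \eqref{wscfl} for the scheme of \cite{WS} itself. On a
Cartesian mesh take a fluid at rest, with $\bB=\mathbf0$ for $x_1<0$ and $\bB=\be_1$ for $x_1>0$.
The source term of \cite{WS} vanishes in the cells to the left of the interface, where
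$\bv=\bB=\mathbf0$. As $\rho H\to0$, the forward Euler average in the adjacent left cell tends to
$\frac{\dt}{2\Delta x_1}\big(0,\frac12\be_1,\be_1,\frac12\big)$. This violates \eqref{nec} for
every $\dt>0$.
\end{remark}

Let $\Omega=\R\times(\R/\mathbb Z)$ carry a locally finite polygonal mesh in which $\{x_1=0\}$ is
a union of edges. Let $\Omega_0$ be a finite union of cells that contains a neighborhood of this
line. Consider the Riemann data $\bU^0=\bU_\pm$ for $\pm x_1>0$. Call a piecewise polynomial
$\bU_h$ of degree at most $k$ a \emph{local conservative update} of $\bU^0$ if
\begin{equation}\label{loc}
\bU_h=\bU^0\ \text{ outside }\Omega_0,\qquad
\int_{\Omega_0}(\bU_h-\bU^0)\,d\bx=-\dt\big(\bF_1(\bU_+)-\bF_1(\bU_-)\big).
\end{equation}
Every explicit conservative scheme for \eqref{rmhd} with a consistent flux and a bounded stencil
produces such an update, with $\Omega_0$ independent of $\bU_\pm$. This remains true with any
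fixed number of stages, and with any local conservative limiters that leave constant states
unchanged.

\begin{theorem}\label{thm:nogo}
Fix $k$, $\Omega_0$ and $\dt>0$.
\begin{enumerate}
\item[(i)] There are $\bU_\pm\in\cG$ such that no local conservative update has all its cell
averages in $\cG$.
\item[(ii)] Suppose that every line $x_1=a\ne0$ meets the interior of some cell. Equip each cell
with a quadrature that has positive weights and is exact for degree $2k$. There are
$\bU_\pm\in\cG$ with $\nabla\cdot\bB^0=0$ such that no local conservative update both satisfies
$\nabla\cdot\bB_h=0$ in the sense of distributions and lies in $\cG$ at the quadrature nodes.
\end{enumerate}
\end{theorem}

The meshes in (ii) include arbitrarily small perturbations of a uniform Cartesian mesh. It is
enough to turn every vertical grid line other than $x_1=0$ into a zigzag.

\begin{proof}
(i) Take $\bv=\mathbf0$ and $\bB_\pm=(1\pm\delta)\be_1$, with the same $\rho$ and $p$ on both
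sides. By \eqref{nec}, the affine function $J=\cE-m_1-B_1+\frac12$ is nonnegative on $\cG$. The
fluxes of $\cE$ and $B_1$ vanish, and the flux of $m_1$ is $p-\frac12B_1^2$. So \eqref{loc} gives
\[
\int_{\Omega_0}J(\bU_h)\,d\bx=|\Omega_0|\big(\tfrac12\delta^2+\rho H-p\big)-2\delta\,\dt .
\]
This is negative if $\delta>0$ is small and then $\rho H$ is small, which \eqref{eos} allows.
Hence some cell average lies outside $\cG$.

(ii) For $0<\nu<1$ take $\bv=\nu\be_1$ and $\bB_\pm=\pm\be_2$, with the same $\rho$ and $p$ on
both sides, chosen so that $\rho HW^2\le1-\nu$. These data describe a current sheet moving at
speed $\nu$, and $\nabla\cdot\bB^0=0$. On both sides,
\[
\cE\le2,\qquad \cE-m_1=\rho HW^2(1-\nu)-p+\tfrac12(1-\nu)^2\le\tfrac32(1-\nu)^2 .
\]
The only nonzero component of $\bF_1(\bU_+)-\bF_1(\bU_-)$ is that of $B_2$, and it equals $2\nu$.

Suppose that an update with both properties exists for every $\nu$. Apply the quadratures to
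\eqref{nec} and use \eqref{loc}. This gives
\begin{equation}\label{three}
\int_{\Omega_0}B_{h,1}^2\le3|\Omega_0|(1-\nu)^2,\qquad
\int_{\Omega_0}|\bB_h|^2\le4|\Omega_0|,\qquad
\int_{\Omega_0}(B_{h,2}-B_2^0)=-2\nu\,\dt .
\end{equation}
The fields $\bB_h-\bB^0$ form a bounded set in a finite-dimensional space. So along a sequence
$\nu\to1$, the $\bB_h$ converge to a piecewise polynomial $\bB$. The limit is divergence-free,
equals $\bB^0$ outside $\Omega_0$, and has $B_1=0$. Therefore $\partial_2B_2=0$ in the sense of
distributions, and $B_2$ is a function of $x_1$ alone.

By the assumption on the mesh, this function agrees with a polynomial near every $a\ne0$. It is
thus a single polynomial on each half-line. It equals $\pm1$ far from the origin, so $B_2=B_2^0$
everywhere. The last relation in \eqref{three} now gives $0=-2\dt$, a contradiction.
\end{proof}

Part (i) extends the Lax--Friedrichs counterexample of \cite{WT17} to all local conservative
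schemes. Its data are divergence-free in each cell, so locally divergence-free elements do not
help. Part (ii) shows that imposing the constraint exactly does not help either. The theorem
leaves room for eight-variable schemes on special meshes, such as exactly Cartesian ones, and for
schemes that maintain only a weaker discrete constraint between neighboring cells.

\section{Conclusions}

Placing the cleaning scalar in both the momentum and the energy turns RMHD into a conservative
system whose admissible set is preserved without any divergence condition. The standard DG method
for this system is PCP under a light-speed CFL condition on general meshes, satisfies a minimum
entropy principle, and has only divergence-free weak solutions of RMHD as admissible $L^1$
limits. The cost is one extra unknown, and the magnetic field is exactly divergence-free only in
the limit. Theorem~\ref{thm:nogo} shows that a local conservative scheme with a fixed time step
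cannot avoid both costs on general meshes. We have not proved convergence or error estimates, and
the practical performance of the schemes remains to be tested.

\appendix
\section{Proofs of Propositions \ref{prop:weak} and \ref{prop:sym}}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
For $\psi=0$, system \eqref{ext} is \eqref{rmhd} together with its constraint. It therefore
suffices to show that $\psi$ vanishes for every weak solution of \eqref{ext} with the given data.
The fluxes are integrable by \eqref{growth}.

Let $\varphi$ be smooth on $\Omega\times[0,T]$ and zero near $t=T$. Test the equation for $\psi$
with $\varphi_t$ and the equation for $\bB$ with $\nabla\varphi$. The initial terms vanish,
because $\psi(\cdot,0)=0$ and $\nabla\cdot\bB^0=0$. The term
$\sum_{i,j\le d}(v_iB_j-B_iv_j)\,\partial_i\partial_j\varphi$ vanishes by antisymmetry. Hence
\[
\iint(\psi\varphi_{tt}+\bB\cdot\nabla\varphi_t)=0,\qquad
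\iint(\bB\cdot\nabla\varphi_t+\psi\Delta\varphi)=0,
\]
and so $\iint\psi\,(\varphi_{tt}-\Delta\varphi)=0$. Given $g\in C_c^\infty(\Omega\times(0,T))$,
solve $\varphi_{tt}-\Delta\varphi=g$ backward from zero data at $t=T$. This $\varphi$ is an
allowed test function, so $\iint\psi g=0$. Thus $\psi=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sym}]
Use the primitive variables $\by=(p,s,\bv,\bB,\psi)$. Take $R$ and $R_n$ from
Lemma~\ref{lem:rel} at a state $\by^*$; the vector $\bm\zeta$ constructed there is smooth in
$\by^*$. The nonnegative functions $R\pm R_n$ vanish at $\by^*$, so their gradients vanish there.
Since $\by^*$ is arbitrary,
\begin{equation}\label{pair}
d\eta=\bm\zeta\cdot d\bV,\qquad d(\eta v_n)=\bm\zeta\cdot d\bG_n .
\end{equation}

We claim that $R\ge\kappa|\by-\by^*|^2$ near $\by^*$. Here and below $\kappa$ denotes a positive
constant that may change. By \eqref{concave} and $\cH_{ss}>0$,
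\[
\sqrt N-\Lambda=\big(\sqrt N-\cH(p^*,s)\big)+\big(\cH(p^*,s)-\Lambda\big)
\ge\kappa\big(|p-p^*|^2+|s-s^*|^2\big).
\]
Since $\sqrt N=H+O(|p-p^*|)$, the bracket in \eqref{sos} also controls $|r-1|^2$, and then
$|\bu_\perp-\bu_\perp^*|^2$. The quantities $(W(1+v_n),\bu_\perp)$ are smooth coordinates on the
velocity ball, so the bracket controls $|\bv-\bw|^2$. Adding the estimates for $\bn$ and $-\bn$
bounds $P$ from below. Lemma~\ref{lem:field} supplies the terms in $\bB$ and $\psi$, and the claim
follows.

Differentiating the first identity in \eqref{pair} shows that the Hessian of $R$ in $\by$ at
$\by^*$ is $(\partial_{\by}\bV)^\top\partial_{\by}\bm\zeta$. It is positive definite by the claim,
so $\partial_{\by}\bV$ is invertible and $\by$ is a smooth function of $\bV$. Then \eqref{pair}
says that $(\eta,\eta\bv)$ is an entropy pair with $\eta'=\bm\zeta$.

In the variable $\bV$, the Hessians of $R$ and $R_n$ at $\bV^*$ are $\eta''$ and
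$\eta''\bG_n'$. Hence $\eta''$ is positive definite and $\eta''\bG_n'$ is symmetric. Moreover,
$\eta''\pm\eta''\bG_n'\ge0$ because $R\pm R_n\ge0$. The eigenvalues of $\bG_n'$ are therefore
real and lie in $[-1,1]$.
\end{proof}

\end{document}
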